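\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\p{\partial}
\def\bp{\bar\partial}
\def\B{\mathcal{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A priori estimates in physical vacuum]
{A short proof of the a priori estimates for the 3D compressible Euler equations in physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimate of Coutand, Lindblad and Shkoller for the three-dimensional
compressible Euler equations with a physical vacuum boundary and pressure $p=\rho^2$. The bound depends only on the
initial value of their energy function and on the constant in the vacuum condition. Normal derivatives are recovered from an ordinary
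differential equation and Hardy's inequality, and the nonlinear errors are estimated by counting derivatives.
No Hodge estimate, boundary norm or fractional Sobolev space is needed.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The Eulerian problem}
An isentropic gas with density $\rho$ and velocity $u$, occupying a region $\Omega(t)$, obeys
\[
\rho\,(u_t+u\cdot Du)+D\rho^\gamma=0,\qquad \rho_t+\dv(\rho u)=0 \qquad\text{in }\Omega(t).
\]
The interface with the vacuum is carried by the flow, and $\rho$ vanishes on it. We work in the setting of
Theorem~1.1 of Coutand, Lindblad and Shkoller \cite{CLS}. Thus $\gamma=2$, the initial domain is
$\Omega=\mathbb T^2\times(0,1)$, the initial interface is $\Gamma=\{x_3=1\}$, and $\{x_3=0\}$ is a rigid wall.

\subsection{Physical vacuum}
Let $d=1-x_3$ be the distance to $\Gamma$. We assume that the initial density $\rho_0$ satisfies, for some $\kappa>0$,
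\begin{equation}\label{vac}
\rho_0=0\ \text{ on }\Gamma,\qquad \rho_0\ge\kappa\, d\ \text{ in }\Omega .
\end{equation}
This is the physical vacuum condition. The sound speed then behaves like $\sqrt d$, so hyperbolicity degenerates at $\Gamma$.

\subsection{Lagrangian variables}
Let $\eta(x,t)\in\mathbb T^2\times\mathbb R$ be the flow map, and put
\[
v=\eta_t,\qquad J=\det D\eta,\qquad A=[D\eta]^{-1},\qquad a=JA .
\]
We write $f_{,k}=\p f/\p x_k$ and sum over repeated indices. The density along the flow is $\rho_0J^{-1}$, and the problem becomes
\begin{subequations}\label{euler}
\begin{alignat}{2}
\rho_0v^i_t+a^k_i(\rho_0^2J^{-2})_{,k}&=0 &&\text{in }\Omega\times[0,\bar T],\label{euler.a}\\
v^3&=0 &&\text{on }\{x_3=0\}\times[0,\bar T],\\
(\eta,v)&=(x,u_0)\qquad &&\text{at }t=0 .
\end{alignat}
\end{subequations}
A \emph{smooth solution} is one for which $\rho_0$ and $\eta$ are smooth up to the boundary and $J>0$.
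Dividing \eqref{euler.a} by $\rho_0$ and contracting with $D\eta$ gives the equivalent form
\begin{equation}\label{grad}
v^l_t\,D\eta^l=-2D(\rho_0J^{-1}).
\end{equation}
In particular $v_t(0)=-2D\rho_0$, so the wall forces $\rho_{0,3}=0$ on $\{x_3=0\}$. For this reason we keep $\rho_0$ general
and do not specialize to the model profile $1-x_3$.

\subsection{The higher-order energy function}
Let $\|\cdot\|_s$ be the norm of $H^s(\Omega)$, let $\bp=(\p_1,\p_2)$, and let $(\curl_\eta v)^i=\varepsilon_{ijk}A^s_jv^k_{,s}$.
The energy function of \cite{CLS} is
\begin{align*}
E(t)={}&\sum_{j=0}^4\Bigl[\|\p_t^{2j}\eta\|_{4-j}^2+\|\rho_0\,\bp^{4-j}\p_t^{2j}D\eta\|_0^2
+\|\sqrt{\rho_0}\,\bp^{4-j}\p_t^{2j}v\|_0^2\Bigr]\\
&+\sum_{j=0}^3\|\rho_0\,\p_t^{2j}J^{-2}\|_{4-j}^2+\|\curl_\eta v\|_3^2+\|\rho_0\,\bp^4\curl_\eta v\|_0^2 .
\end{align*}

\subsection{Main result}
\begin{theorem}\label{main}
Let $\eta$ be a smooth solution of \eqref{euler} on $[0,\bar T]$, with $\rho_0$ satisfying \eqref{vac}.
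There are $T_0>0$ and $M_0<\infty$, depending only on $E(0)$ and $\kappa$, such that
\[
\sup_{t\in[0,T]}E(t)\le M_0\qquad\text{for all } 0<T\le\min(T_0,\bar T).
\]
\end{theorem}

In the undifferentiated term $\|\eta\|_0$, the components $\eta^1,\eta^2$ are points of $\mathbb T^2$ and are therefore bounded.
If one lifts them to $\mathbb R^2$, this one term is instead at most $C+t\|u_0\|_0+t^2\sup\|v_t\|_0$. The dependence on $u_0$ is then
unavoidable, since adding a constant horizontal vector to $u_0$ does not change $E(0)$.

\subsection{History of prior results}
Theorem \ref{main} is due to \cite{CLS}. The proof there consists of vorticity estimates, energy estimates for time and horizontal
derivatives, and an elliptic step based on trace inequalities in $H^{-1/2}(\Gamma)$ and the Hodge decomposition.
Coutand and Shkoller \cite{CS12} built an existence theory on this scheme. Hao \cite{Hao} carried it out for general
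$\rho_0\in H^5$, using an energy of one order higher and a space-time interpolation inequality.

Jang and Masmoudi \cite{JM} proved well-posedness by weighted estimates for spatial derivatives only, and Ifrim and Tataru \cite{IT}
developed an Eulerian theory. Both use norms different from $E$, with more derivatives on the vorticity.
Exponents $\gamma\ne2$ call for other energy functions; they are treated in \cite{CS12,JM,IT} and are not considered here.

\subsection{The method of proof}
From \cite{CLS} we keep the scaling (one space derivative counts as two time derivatives), the division into curl, tangential and normal
estimates, the use of a degenerate first-order equation for the Jacobian, and the final continuity argument. The simplifications are as follows.

\begin{enumerate}
\item The trace and Hodge estimates are removed. A single component of \eqref{grad} is an ordinary differential equation in $x_3$.
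Integrating it trades one normal derivative for tangential ones (Lemma \ref{normal}).
\item We write \eqref{euler.a} in terms of the stored energy $1/\det D\eta$, as is customary in elastodynamics. The five families of energy
estimates become one identity. Its nonlinear errors, and those of the other steps, fall under one product estimate in integer-order spaces (Lemma \ref{prod}).
\item The curl estimates follow from Cauchy's invariants by one integration in time.
\end{enumerate}

Cauchy's invariants are classical; see \cite{FV}. They were applied to incompressible free-boundary flow in \cite{KTV} and to compressible
liquids in \cite{DK}. The power of $d$ in our integrating factor increases with each normal derivative, as the weights do in \cite{JM}.
Inequality \eqref{H2} below is the higher-order Hardy inequality of \cite{CS12}.

Sections \ref{s:curl}--\ref{s:normal} contain the whole evolution argument. Like the argument in \cite{CLS}, it uses initial norms of odd
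time derivatives of $\eta$ that are not listed in $E(0)$. In \cite[Section 6.2]{CLS} these are absorbed into the generic constants.
In Section \ref{s:data} we prove that $E(0)$ controls them. This is a coercivity statement in the spirit of \cite{IT}.

\section{Notation and weighted inequalities}

\subsection{Derivatives and norms}
The letters $X,Y,Z$ denote monomials $D^m\p_t^j$. The \emph{order} of such a monomial is $2|m|+j$, and is written $|X|$.
The letter $Z$ is reserved for \emph{tangential} monomials, those without $\p_3$. Put
\[
\mu=\rho_0/d,\qquad \omega=\curl u_0,\qquad V=(D\eta,\mu,\omega),\qquad U=(V,v_t),
\]
and define the following functions of time:
\begin{gather*}
N_k=1+\sum_{|Y|\le k-2}\|YU\|_0+\sum_{|Z|\le k}\|d\,ZV\|_0\quad(1\le k\le 8),\\
K_k=\sum_{|Z|=k}\|\sqrt d\,Z\eta\|_0\quad(1\le k\le9),\qquad\qquad N=N_8+K_9 .
\end{gather*}
If $|X|\ge2$, then $X\eta$ is a component of some $YU$ with $|Y|=|X|-2$. Hence
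\begin{equation}\label{Xeta}
\|X\eta\|_0\le N_k\qquad\text{for }2\le|X|\le k .
\end{equation}
We write $C$ for absolute constants, $M$ for constants depending only on $E(0)$ and $\kappa$, and $P$ for polynomials whose coefficients are
nonnegative constants of the latter kind. All three may change from line to line.

\subsection{Hardy and product inequalities}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^6$ show that $H^3$ multiplies $H^s$ into itself for $s=0,1,2,3$, and that
\begin{equation}\label{sob}
\|fg\|_0\le C\|f\|_s\|g\|_{2-s},\qquad s=0,1,2 .
\end{equation}

\begin{lemma}
For $f,g\in C^\infty(\overline\Omega)$ and $s=0,1,2,3$,
\begin{align}
\Bigl\|\frac1d\int_{x_3}^1|f|\Bigr\|_0&\le2\|f\|_0,\label{H1}\\
\|f\|_s&\le C\|d\,f\|_{s+1},\label{H2}\\
\|f\|_0&\le2\|d\,f\|_0+2\|d\,f_{,3}\|_0,\label{H3}\\
\|fg\|_0&\le C\bigl(\|f\|_0+\|\bp f\|_0\bigr)\|g\|_1 .\label{aniso}
\end{align}
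\end{lemma}

\begin{proof}
For $0<\theta\le1$ let $f^\theta(x)=f(x_1,x_2,1-\theta d)$, so that $\|f^\theta\|_s\le\theta^{-1/2}\|f\|_s$. Since
\[
\frac1d\int_{x_3}^1|f|=\int_0^1|f^\theta|\,d\theta,\qquad f=-\int_0^1\bigl((d\,f)_{,3}\bigr)^\theta\,d\theta,
\]
Minkowski's inequality gives \eqref{H1} and \eqref{H2}. The identity $\int_\Omega(x_3\,d\,f^2)_{,3}=0$ reads
$\|f\|_0^2=2\int_\Omega d\,f\,(f+x_3f_{,3})$, which gives \eqref{H3}. For \eqref{aniso}, use H\"older's inequality and
$H^1(\mathbb T^2)\subset L^4(\mathbb T^2)$ on each horizontal slice, together with
\[
\sup_{x_3}\int_{\mathbb T^2}g^4\le\int_\Omega\bigl(g^4+4|g|^3|g_{,3}|\bigr)\le C\|g\|_1^4 .\qedhere
\]
\end{proof}

The energy $E(0)$ contains $\|\rho_0\|_4^2$. By \eqref{H2} and $\mu\ge\kappa$,
\[
\|\mu\|_3+\|1/\mu\|_3\le M,\qquad \kappa d\le\rho_0\le Md,\qquad|\bp\rho_0|\le Md,\qquad|D\rho_0|\le M .
\]
It also contains $\|\omega\|_3^2$ and $\|\rho_0\bp^4\omega\|_0^2$, and $d\,\bp^4\mu=\bp^4\rho_0$. So the time-independent components $\mu,\omega$
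contribute at most $M$ to $N_8$. Comparing the remaining terms with those of $E$, we find:
\begin{equation}\label{even}
\text{at $t=0$, $K_9$ and all terms of $N_8$ with $|Y|$ or $|Z|$ even are at most $M$.}
\end{equation}

\subsection{Remainders}
We only consider times at which
\begin{equation}\label{boot}
|D\eta-I|\le\tfrac1{10}\quad\text{in }\Omega .
\end{equation}
The symbols $\Phi,\Psi$ denote polynomials in $U$ and $J^{-1}$. By \eqref{boot} they are bounded pointwise by $P(N)$.
A \emph{remainder of order $k$} is a finite, possibly empty, sum of products
\[
\Psi\;(Y_1U)\cdots(Y_rU),\qquad r\ge2,\quad|Y_i|\ge1,\quad|Y_1|+\dots+|Y_r|=k,
\]
where each factor stands for one component. It is a \emph{remainder in $V$} if $v_t$ does not occur, and it is \emph{tangential} if moreover
all $Y_i$ are tangential. By the chain rule, for $|X|\ge 1$,
\begin{equation}\label{chain}
X\Phi(U)=\Phi'(U)\,XU+\text{a remainder of order }|X| .
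\end{equation}
The time derivative of a (tangential) remainder of order $k$ is a (tangential) remainder of order $k+1$.

\begin{lemma}\label{prod}
Let $R$ be a remainder of order $k$. If $k\le7$, then $\|R\|_0\le P(N)$. If $k\le9$ and $R$ is tangential, then $\|d\,R\|_0\le P(N)$.
\end{lemma}

\begin{proof}
A factor $YU$ is bounded by $CN$ in $H^2$ if $|Y|\le2$, in $H^1$ if $|Y|\le4$, and in $L^2$ if $|Y|\le6$.
Estimate $\Psi$ and all factors of order at most $2$ in $L^\infty$. The factors that remain, if any, have orders between $3$ and $k-1$.

If $k\le7$, there remains one factor of order at most $6$, or two of order at most $4$. In the second case use \eqref{sob} with $s=1$.

If $k\le9$ and $R$ is tangential, there are three cases. A single factor has order at most $8$, and its product with $d$ is a term of $N$.
Three factors all have order $3$, and so lie in $L^6$. Two factors $Z_1V$, $Z_2V$ can be labelled so that $|Z_1|\le4$ and $|Z_2|\le6$,
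and \eqref{aniso} applies with $g=Z_1V$ and $f=d\,Z_2V$.
\end{proof}

\section{The Lagrangian vorticity}

Taking the curl of \eqref{grad} gives $Dv^l_t\times D\eta^l=0$. Hence $Dv^l\times D\eta^l$ is independent of time, and we obtain Cauchy's invariants
\begin{equation}\label{cauchy}
Dv^l\times D\eta^l=\omega .
\end{equation}
The identity $(F^Tb)\times(F^Tc)=(\det F)\,F^{-1}(b\times c)$, with $F=D\eta$, turns \eqref{cauchy} into
\begin{equation}\label{cauchy2}
\curl_\eta v=J^{-1}D\eta\;\omega .
\end{equation}
Since $Dv=\p_tD\eta$, applying a monomial $X$ to \eqref{cauchy} gives
\begin{equation}\label{cauchyX}
DXv^l\times D\eta^l=X\omega+\text{a remainder in $V$ of order }|X|+1 ,
\end{equation}
and the remainder is tangential if $X$ is. Note also that
\begin{equation}\label{flat}
|D\phi^l\times D\eta^l-\curl\phi|\le C|D\eta-I|\,|D\phi|\qquad\text{for every vector field }\phi .
\end{equation}

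\section{The determinant and the differentiated equations}

\subsection{The stored energy}
Let $W(F)=1/\det F$. For $\sigma=1,2$ we have $W^\sigma(I+G)=\exp\bigl(-\sigma\tr G+\frac\sigma2\tr G^2+O(|G|^3)\bigr)$, and
$\tr(D\phi)^2=|D\phi|^2-|\curl\phi|^2$. Therefore $(W^\sigma)'(I):D\phi=-\sigma\dv\phi$ and
\begin{equation}\label{hess}
(W^\sigma)''(I)[D\phi,D\phi]=\sigma^2(\dv\phi)^2+\sigma\tr(D\phi)^2\ge\sigma\bigl(|D\phi|^2-|\curl\phi|^2\bigr).
\end{equation}
Since $\p W/\p F^i_k=-J^{-2}a^k_i$ at $F=D\eta$, and $a^k_{i,k}=0$ by the Piola identity, \eqref{euler.a} reads
\begin{equation}\label{div}
\rho_0v_t=\dv\bigl(d^2\mu^2\,W'(D\eta)\bigr).
\end{equation}

\subsection{Tangential derivatives}
For $|Z|\ge1$ define
\[
R_Z=Z\bigl(\mu^2W'(D\eta)\bigr)-\mu^2W''(D\eta)\,DZ\eta,\qquad S_Z=Z(\rho_0v_t)-\rho_0Zv_t .
\]
By \eqref{chain}, $R_Z$ is the sum of $2\mu\,(Z\mu)\,W'(D\eta)$ and a tangential remainder of order $|Z|$.
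So $\p_tR_Z$ is a tangential remainder of order $|Z|+1$, and $R_Z$ is itself a tangential remainder if $Z$ contains $\p_t$.
Moreover $\p_tS_Z=S_{Z\p_t}$.

\begin{lemma}\label{tang}
If $\phi$ is smooth and $\phi^3=0$ on $\{x_3=0\}$, then
\begin{equation}\label{weak}
\int_\Omega\Bigl(\rho_0Zv_t\cdot\phi+\rho_0^2W''(D\eta)[DZ\eta,D\phi]+d^2R_Z:D\phi+S_Z\cdot\phi\Bigr)=0 .
\end{equation}
If $|Z|=k$ and $3\le k\le9$, then
\begin{equation}\label{S}
\|S_Z\|_0\le M(K_k+N_{k-2}).
\end{equation}
\end{lemma}

\begin{proof}
Apply $Z$, which commutes with $d$, to \eqref{div}, multiply by $\phi$ and integrate by parts. On $\Gamma$ we have $d=0$.
On the wall $\eta^3=0$, so the vector $(a^3_i)=\eta_{,1}\times\eta_{,2}$ is vertical and $Z(\mu^2J^{-2}a^3_i)\phi^i=0$. This proves \eqref{weak}.

The commutator $S_Z$ is a sum of terms $\bp^l\rho_0\;Z'v_t$ with $1\le l\le4$ and $|Z'|=k-2l$. For $l=1$ use $|\bp\rho_0|\le Md$, which gives the
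bound $MK_k$. For $l\ge2$ use \eqref{sob}, with $\|\bp^l\rho_0\|_{4-l}\le M$ and $\|Z'v_t\|_{l-2}\le CN_{k-2}$.
\end{proof}

\subsection{Normal derivatives}
For $|Y|\ge1$ and $\xi=Y\eta$ define
\[
r_Y=Y(\eta_{,3}\cdot v_t)-\xi^3_{tt}+2D\rho_0\cdot\xi_{,3},\qquad s_Y=Y(\mu J^{-1})+\mu\dv\xi .
\]
Let $e_3=(0,0,1)$. By \eqref{chain} and $v_t(0)=-2D\rho_0$,
\begin{equation}\label{rs}
\begin{aligned}
r_Y&=(\eta_{,3}-e_3)\cdot\xi_{tt}+\bigl(v_t-v_t(0)\bigr)\cdot\xi_{,3}+R,\\
s_Y&=J^{-1}Y\mu+\mu\bigl(W'(D\eta)-W'(I)\bigr):D\xi+R',
\end{aligned}
\end{equation}
where $R,R'$ are remainders of order $|Y|$. Here $R$ is a sum of terms $Y_1\eta_{,3}\cdot Y_2v_t$, and $R'$ is a remainder in $V$.
The next lemma replaces the elliptic theory.

\begin{lemma}\label{normal}
For $3\le k\le8$,
\[
N_k\le N_{k-1}+M\Bigl(1+K_k+\sum_{|Z|=k}\|d\,DZ\eta\|_0
+\sum_{|Y|=k-2}\bigl(\|\curl Y\eta\|_0+\|r_Y\|_0+\|s_Y\|_0\bigr)\Bigr).
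\]
\end{lemma}

\begin{proof}
Let $Y$ have order $k-2$ and contain $\p_3$ exactly $n$ times. Put $\xi=Y\eta$, $q=Y(\mu J^{-1})$ and
\[
b=|\bp\xi|+|\xi_{tt}|+|\curl\xi|+|r_Y|+|s_Y| .
\]
The horizontal components of $\curl\xi$ and the definition of $s_Y$ give
\begin{equation}\label{alg}
|\xi^1_{,3}|+|\xi^2_{,3}|+|\xi^3_{,3}+q/\mu|\le Mb .
\end{equation}
The third component of \eqref{grad} is $\eta_{,3}\cdot v_t+2(d\,\mu J^{-1})_{,3}=0$. Applying $Y$, we get
\[
d\,q_{,3}-(n+1)q-D\rho_0\cdot\xi_{,3}=-\tfrac12\bigl(\xi^3_{tt}+r_Y\bigr).
\]
By \eqref{alg}, the function $f=d\,q_{,3}-(n+1)q+\rho_{0,3}\,q/\mu$ therefore satisfies $|f|\le Mb$. Now
\[
\bigl(d^{\,n+1}\rho_0\,q\bigr)_{,3}=d^{\,n}\rho_0\,f .
\]
Integrate from $\Gamma$, where $d^{\,n+1}\rho_0q$ vanishes because $q$ is smooth. Since $\kappa d\le\rho_0\le Md$ and $d$ decreases in $x_3$,
we obtain $|q|\le Md^{-1}\int_{x_3}^1|f|$. Then \eqref{H1} and \eqref{alg} give
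\[
\|\xi_{,3}\|_0\le M\|b\|_0 .
\]

Here $\xi_{,3}$ is an arbitrary derivative of $\eta$ of order $k$ with $n+1$ normal derivatives, while $\bp\xi$ and $\xi_{tt}$ have order $k$ and
only $n$ normal derivatives. For derivatives with no $\p_3$, \eqref{H3} gives
\begin{equation}\label{base}
\|Z\eta\|_0\le2K_k+2\|d\,DZ\eta\|_0,\qquad|Z|=k .
\end{equation}
Induction on $n$ now bounds $\|X\eta\|_0$ for every $|X|=k$. Apart from the contributions of $\mu$ and $\omega$, these norms and the norms
$\|d\,DZ\eta\|_0$ make up $N_k-N_{k-1}$.
\end{proof}

\section{The a priori estimates}

Fix $T\le\min(1,\bar T)$ such that \eqref{boot} holds on $[0,T]$, and let $\bar N=\sup_{[0,T]}N$. We write $\B$ for any quantity of the form
\[
\B=P(N(0))+T\,P(\bar N).
\]
Sums and products of such quantities are bounded by another one. A function whose norm is at most $P(N(0))$ initially, and whose time
derivative has norm at most $P(N)$, has norm at most $\B$ on $[0,T]$. With Lemma \ref{prod} and \eqref{S}, this gives
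\begin{equation}\label{ftc}
N_7+K_8+\|R\|_0+\|d\,R_Z\|_0+\|S_Z\|_0\le\B
\end{equation}
for every remainder $R$ of order at most $6$ and every $|Z|=8$. Since $\|U_t\|_2\le CN$, we also have
\begin{equation}\label{small}
\|U-U(0)\|_{L^\infty}\le CT\bar N .
\end{equation}

\subsection{Curl estimates}\label{s:curl}
\begin{proposition}\label{p:curl}
If $|Y|=6$ and $|Z|=8$, then $\|\curl Y\eta\|_0+\|d\curl Z\eta\|_0\le\B$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $X$ be $Y$ or $Z$. The product $DX\eta^l\times Dv^l$ is a remainder of order $|X|+1$, so \eqref{cauchyX} gives
\[
\p_t\bigl(DX\eta^l\times D\eta^l\bigr)=X\omega+\text{a remainder of order }|X|+1,
\]
with a tangential remainder if $X=Z$. By Lemma \ref{prod}, the right side, multiplied by $d$ if $X=Z$, is at most $P(N)$ in $L^2$.
Integrate in time and use \eqref{flat} and \eqref{small}.
\end{proof}

\subsection{Energy estimates}
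\begin{proposition}\label{p:energy}
If $|Z|=8$, then $\|\sqrt d\,Zv\|_0+\|d\,DZ\eta\|_0\le\B$ on $[0,T]$.
\end{proposition}

\begin{proof}
Define
\[
\mathcal E=\int_\Omega\Bigl(\tfrac12\rho_0|Zv|^2+\tfrac12\rho_0^2W''(D\eta)[DZ\eta,DZ\eta]+d^2R_Z:DZ\eta+S_Z\cdot Z\eta\Bigr).
\]
Identity \eqref{weak} with $\phi=Zv$ says that
\[
\p_t\mathcal E=\int_\Omega\Bigl(\tfrac12\rho_0^2W'''(D\eta)[Dv,DZ\eta,DZ\eta]+d^2\,\p_tR_Z:DZ\eta+S_{Z\p_t}\cdot Z\eta\Bigr).
\]
By Lemma \ref{prod}, \eqref{S} and \eqref{Xeta}, the right side is at most $P(N)$. Hence $\mathcal E\le\B$.

By \eqref{small}, replacing $W''(D\eta)$ by $W''(I)$ changes $\mathcal E$ by at most $TP(\bar N)$. Using \eqref{hess} with $\sigma=1$, and then
Proposition \ref{p:curl}, \eqref{ftc} and \eqref{base}, we find
\begin{align*}
\|\sqrt{\rho_0}\,Zv\|_0^2+\|\rho_0DZ\eta\|_0^2
&\le\B+\|\rho_0\curl Z\eta\|_0^2+2\|d\,R_Z\|_0\|d\,DZ\eta\|_0+2\|S_Z\|_0\|Z\eta\|_0\\
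&\le\B+\B\,\|d\,DZ\eta\|_0 .
\end{align*}
Since $\rho_0\ge\kappa d$, Young's inequality finishes the proof.
\end{proof}

\subsection{Estimates for normal derivatives}\label{s:normal}
\begin{proposition}\label{p:N}
$\bar N\le P(N(0))+T\,P(\bar N)$.
\end{proposition}

\begin{proof}
Every monomial of order $9$ contains $\p_t$, so $K_9\le\B$ by Proposition \ref{p:energy}. For $|Y|=6$, \eqref{rs}, \eqref{ftc} and
\eqref{small} give $\|r_Y\|_0+\|s_Y\|_0\le\B$. Together with \eqref{ftc} and Propositions \ref{p:curl} and \ref{p:energy}, this bounds every term
on the right side of Lemma \ref{normal} with $k=8$. Hence $N_8\le\B$.
\end{proof}

\subsection{The odd time derivatives of the data}\label{s:data}
It remains to express $N(0)$ in terms of $E(0)$. We use the same two lemmas, now with the test function $Z\eta$ in place of $Zv$.

\begin{proposition}\label{p:data}
$N(0)\le M$.
\end{proposition}

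\begin{proof}
Throughout the proof $t=0$, so $D\eta=I$, and $k\in\{3,5,7\}$. By \eqref{even}, it suffices to bound $N_7$, and we have $N_{k-1}\le MN_{k-2}$.

\medskip\noindent
{\bf Step 1: $Du_0$ is bounded.}
By \eqref{H2} and $\|1/\mu\|_3\le M$,
\begin{equation}\label{J0}
\|\p_t^{2j}J^{-2}\|_{3-j}\le M\|\rho_0\,\p_t^{2j}J^{-2}\|_{4-j}\le M,\qquad0\le j\le3 .
\end{equation}
Since $\p_t^2J^{-2}=-2\dv v_t+(W^2)''(I)[Du_0,Du_0]$, \eqref{hess} gives
\[
2|Du_0|^2\le\p_t^2J^{-2}+2\dv v_t+2|\omega|^2 .
\]
The right side is bounded by $M$ in $H^2\subset L^\infty$. With \eqref{even}, it follows that
\begin{equation}\label{lip}
N_1\le M,\qquad|YV|\le M\quad\text{for }|Y|\le2 .
\end{equation}

\medskip\noindent
{\bf Step 2: the errors are linear.} We claim that
\begin{itemize}
\item[(i)] $\|R\|_0\le MN_{k-2}$ for every remainder $R$ in $V$ of order $k-2$;
\item[(ii)] $\|d\,R\|_0\le MN_{k-2}$ for every tangential remainder $R$ of order $k$.
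\end{itemize}
Estimate the coefficient and the factors of order at most $2$ by \eqref{lip}. If at most one factor remains, we get the bound
$MN_{k-1}\le MN_{k-2}$. Otherwise we are in case (ii) with $k=7$, and two factors remain, of orders $(3,4)$ or $(3,3)$.
For $(3,4)$, the factor of order $4$ is bounded by $M$ in $H^1$, and \eqref{aniso} gives $MN_5$. For $(3,3)$ it is enough to show that
\begin{equation}\label{square}
\bigl\|\,d\,|DZ\eta|^2\bigr\|_0\le MN_5\qquad\text{for }|Z|=3 .
\end{equation}
By the chain rule,
\[
Z^2J^{-2}=c\,(W^2)''(I)[DZ\eta,DZ\eta]+Q,
\]
where $c=10$ for $Z=\p_t^3$, $c=2$ for $Z=\p_1\p_t$ or $\p_2\p_t$, and each term of $Q$ has at most one factor of order greater than $2$.
Thus $\|d\,Q\|_0\le MN_6\le MN_5$. Moreover $\|Z^2J^{-2}\|_0\le M$ by \eqref{J0}, and $|\curl Z\eta|\le M$ by \eqref{cauchyX} and \eqref{lip}.
So \eqref{square} follows from \eqref{hess} with $\sigma=2$, and the claim is proved.

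Now let $|Y|=k-2$ and $|Z|=k$. Both contain $\p_t$, so $s_Y$ and $R_Z$ are remainders of types (i) and (ii). By \eqref{cauchyX}, so are
$\curl Y\eta$ and $\curl Z\eta$, up to a derivative of $\omega$ whose $L^2$ norm is at most $M$. In each term $Y_1\eta_{,3}\cdot Y_2v_t$ of $r_Y$,
one factor has even order $2s\in\{2,4\}$ and is bounded by $M$ in $H^{3-s}$. The other is bounded by $CN_{k-2}$ in $H^{s-1}$, so \eqref{sob} applies. Altogether,
\begin{equation}\label{lin}
\|\curl Y\eta\|_0+\|r_Y\|_0+\|s_Y\|_0+\|d\curl Z\eta\|_0+\|d\,R_Z\|_0\le MN_{k-2}.
\end{equation}

\medskip\noindent
{\bf Step 3: two inequalities.}
Let $|Z|=k$ and take $\phi=Z\eta$ in \eqref{weak}. By \eqref{hess}, \eqref{S}, \eqref{base} and \eqref{lin},
\[
\|d\,DZ\eta\|_0^2\le MN_{k-2}^2+MK_kK_{k+2}+M(K_k+N_{k-2})\bigl(K_k+\|d\,DZ\eta\|_0\bigr).
\]
Young's inequality, Lemma \ref{normal} and \eqref{lin} then give
\begin{equation}\label{up}
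N_k^2\le M\bigl(N_{k-2}^2+K_k^2+K_kK_{k+2}\bigr).
\end{equation}
We also have
\begin{equation}\label{interp}
K_k^2\le MN_{k-2}N_k .
\end{equation}
Indeed, if $Z$ contains a horizontal derivative, then $\|\sqrt d\,Z\eta\|_0^2\le\|d\,Z\eta\|_0\|Z\eta\|_0\le N_{k-2}N_k$.
If $Z=\p_t^k$, use \eqref{weak} for $Z'=\p_t^{k-2}$ with $\phi=Z\eta=Z'v_t$. Since $S_{Z'}=0$ and $R_{Z'}$ is of type (i),
\[
\|\sqrt{\rho_0}\,Z\eta\|_0^2\le M\bigl(\|d\,DZ'\eta\|_0+\|d\,R_{Z'}\|_0\bigr)\|d\,DZ\eta\|_0\le MN_{k-2}N_k .
\]

\medskip\noindent
{\bf Step 4: descent.}
Suppose that $K_{k+2}\le MN_k$; by \eqref{even} this holds for $k=7$. Then \eqref{up}, Young's inequality and \eqref{interp} give
$N_k^2\le M(N_{k-2}^2+N_{k-2}N_k)$. Hence $N_k\le MN_{k-2}$. By \eqref{interp} again, $K_k\le MN_{k-2}$, which is the supposition with $k-2$ in place of $k$.
Taking $k=7,5,3$ in turn, we obtain $N_7\le MN_1\le M$.
\end{proof}

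\subsection{The a priori bound}
\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{p:N} and \ref{p:data}, there are a constant $M_1\ge N(0)$ and a polynomial $P_1$, both depending only on $E(0)$ and $\kappa$, such that
\[
\bar N\le M_1+T\,P_1(\bar N)
\]
whenever $T\le\min(1,\bar T)$ and \eqref{boot} holds on $[0,T]$. Choose $T_0\le1$ with $T_0P_1(2M_1)<M_1$ and $2CM_1T_0\le\frac1{10}$, where $C$ is the
constant in \eqref{small}, an inequality that does not rely on \eqref{boot}. Suppose that the continuous function $N$ first reached $2M_1$ at a time $T\le T_0$.
Then \eqref{boot} would hold on $[0,T]$, and we would get $2M_1<2M_1$. Hence $N\le2M_1$, and \eqref{boot} holds, on $[0,\min(T_0,\bar T)]$.

It remains to check that $E\le P(N)$. The first sum in $E$ is controlled by \eqref{Xeta} and the definition of $N$; for the term $\|\eta\|_0$, note that
$|\eta^3|\le\|D\eta\|_{L^\infty}$ because $\eta^3=0$ on the wall. By \eqref{chain} and Lemma \ref{prod},
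\[
\|\p_t^{2j}\Phi(U)\|_{3-j}\le P(N)\quad(0\le j\le3),\qquad\|d\,\bp^4\Phi(V)\|_0\le P(N).
\]
In view of \eqref{cauchy2}, this bounds both terms containing $\curl_\eta v$. It also bounds $\|\rho_0\p_t^{2j}J^{-2}\|_{4-j}$, because $\|D\rho_0\|_3\le M$ and, by \eqref{grad},
\[
D(\rho_0J^{-2})=-J^{-1}v^l_t\,D\eta^l-J^{-2}D\rho_0 .
\]
The theorem follows with $M_0=P(2M_1)$.
\end{proof}

\end{document}
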